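\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\title[Codings of complexity at most $3n$]{Codings of complexity at most $3n$ for toral translations of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the factor complexity of codings of toral translations by finite measurable generating partitions.
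Codings that come from an exchange of pieces in a fundamental domain of $\T^d$ have complexity at least $dn+1$.
We show that for general partitions the dependence on the dimension disappears: every ergodic translation of $\T^d$, with $d$ finite or infinite, has a generating partition into two sets whose complexity is at most $3n-1$.
The same holds on every compact metrizable abelian group of dimension at least two.
We also prove that the constant $3$ is optimal: the translations of $\T^d$ having a coding of complexity at most $(3-\eps)n$ form a set whose Hausdorff dimension is bounded in terms of $\eps$ only.
With a larger absolute constant, the coding can be chosen minimal and uniquely ergodic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Morse and Hedlund \cite{MH} describes an irrational rotation $x\mapsto x+\alpha$ of the circle by words.
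If the circle is cut into two arcs of lengths $\alpha$ and $1-\alpha$, the sequence of arcs visited by an orbit is a Sturmian word.
It determines the starting point, and it has only $n+1$ factors of length $n$.
The reason is arithmetic. The factors are those of words satisfying
\begin{equation}\label{eq:sturm}
W_{n+1}=W_n^{a_{n+1}}W_{n-1},
\end{equation}
where the $a_n$ are the partial quotients of $\alpha$ and the lengths $|W_n|$ are the denominators of its convergents.
The coding thus consists of repetitions of words whose lengths $q$ bring $q\alpha$ close to an integer.

Extending this picture to the torus $\T^d=\R^d/\Z^d$ is a main motivation for associating words with multidimensional continued fraction algorithms.
Rauzy \cite{Rau} coded one translation of $\T^2$ by a word of complexity $2n+1$.
Cassaigne, Labb\'e and Leroy \cite{CLL} obtained balanced words of complexity $2n+1$ for almost every vector of letter frequencies, and these words code almost every translation of $\T^2$ \cite{BST,PFN}.
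Such codings are \emph{natural}: the translation is realized as an exchange of finitely many pieces of a fundamental domain, and the letters are the pieces.
B\'edaride and Bertazzon \cite{BB} proved that a natural coding of a minimal translation of $\T^d$ has complexity at least $dn+1$.
This value has been the target in every dimension.

\subsection*{Results}
We ask how low the complexity can be when no geometric condition is imposed on the partition.
Let $R$ be an ergodic translation of a compact metrizable abelian group $Z$, equipped with its Haar measure, and let $\Pcal$ be a finite measurable partition of $Z$.
The \emph{name} of $z\in Z$ is the bi-infinite sequence of atoms containing the points $R^iz$.
The partition is \emph{generating} if distinct points of a set of full measure have distinct names.
A \emph{factor} is a finite word that occurs at the origin of the name with positive probability, and $p_\Pcal(n)$ is the number of factors of length $n$.

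Our main result is a bound that depends neither on the translation nor on the dimension.

\begin{maintheorem}\label{thm:A}
Every ergodic translation of $\T^d$, $1\le d\le\infty$, has a generating partition $\Pcal$ into two sets such that
\[
p_\Pcal(n)\le 3n-1\qquad\text{for all } n\ge1.
\]
The same holds for every ergodic translation of a compact metrizable abelian group of dimension at least $2$.
\end{maintheorem}

The constant $3$ cannot be lowered.
For an ergodic translation by $\alpha$, set
\[
\kappa(\alpha)=\inf_\Pcal\ \limsup_{n\to\infty}\frac{p_\Pcal(n)}{n},
\]
where $\Pcal$ ranges over all finite generating partitions.

\begin{maintheorem}\label{thm:B}
For every $\eps>0$ there exists $D$ such that, for every finite $d$, the set
\[
\{\alpha\in\T^d \mid \kappa(\alpha)<3-\eps\}
\]
has Hausdorff dimension at most $D$.
In particular, $3-\eps\le\kappa(\alpha)\le3$ for almost every $\alpha\in\T^d$ as soon as $d>D$.
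Moreover, $\kappa(\alpha)=3$ for almost every $\alpha\in\T^\infty$.
\end{maintheorem}

The subshifts of Theorem~\ref{thm:A} contain a fixed point.
A bound independent of the dimension also holds for uniformly recurrent words.

\begin{maintheorem}\label{thm:C}
Every translation as in Theorem~\ref{thm:A} has a generating partition $\Pcal$ into two sets whose factors define a minimal and uniquely ergodic subshift, and such that $p_\Pcal(n)\le 80n$ for all large $n$.
\end{maintheorem}

\subsection*{Example and applications}
We replace Equation~\eqref{eq:sturm} by
\begin{equation}\label{eq:words}
U_0=1,\qquad U_{n+1}=U_n^{k_n}\,0^{s_n},\qquad |U_n|\le s_n<2|U_n|.
\end{equation}
For instance, the lengths $1,6,38,\dots$ give $U_1=111110$ and $U_2=(111110)^5\,0^8$.
Every sequence of lengths that grows fast enough can be obtained in this way, and the complexity is at most $3n-1$ for all of them.
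We are therefore free to take for the lengths denominators of good simultaneous approximations of $\alpha$, in any dimension.
This makes the translation a quotient of the subshift.
The main difficulty is to choose the lengths so that the quotient map is one-to-one almost everywhere.

Here are three consequences.
\begin{itemize}
\item For every $d\ge3$ and every ergodic translation of $\T^d$, the bound $dn+1$ of \cite{BB} fails for some generating partition.
\item For every countable subgroup $E\supset\Z$ of $\R$ of rank at least $3$, there is a binary subshift of complexity at most $3n-1$ with discrete spectrum and eigenvalues $e^{2\pi i\beta}$, $\beta\in E$.
One may take for $E$ the field of real algebraic numbers.
\item When $d$ is large, almost no translation of $\T^d$ has a coding of complexity $2n+1$, natural or not.
\end{itemize}

\subsection*{Comparison with other codings of toral translations}
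Partitions into polytopes give a complexity of order at least $n^d$ \cite{Che}, and codings of this type exist for every minimal translation, see \cite{BCCSY}.
The codings of linear complexity in \cite{BST,PFN} concern almost every translation in small dimension.
They have regular atoms and balanced names.
Our atoms are only measurable and we claim no balance property, so we do not address the question on balanced words raised in \cite{CLL}.
We also do not determine the typical value of $\kappa$ for a given finite $d\ge2$.

The words \eqref{eq:words} define transformations of rank one.
Del Junco \cite{dJ} proved that every ergodic system with discrete spectrum has rank one, but rank one gives no control on complexity \cite{Fer96}.
Danilenko and Vieprik \cite{DV} gave explicit rank-one constructions for the well approximable rotations of the circle.
The way we produce eigenfunctions is classical \cite{CN}.

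In the other direction, Creutz and Pavlov \cite{CP} described the minimal subshifts with $\limsup p(n)/n<3/2$: they are measurably isomorphic to translations of groups of dimension at most one.
Theorem~\ref{thm:B} identifies $3$ as the threshold at which all restrictions on toral translations vanish.
Its proof uses Rauzy graphs with few cycles, an idea that goes back to Boshernitzan \cite{Bos}.

\subsection*{Structure of the article}
In Section~\ref{sec:words}, we define the system associated with the words \eqref{eq:words} and bound its complexity.
Section~\ref{sec:chains} contains the Diophantine part, which consists of two results valid for every translation (Propositions~\ref{prop:chain} and~\ref{prop:block}).
They are combined in Section~\ref{sec:repr} to prove Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:optimal} and Theorem~\ref{thm:C} in Section~\ref{sec:minimal}.

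\section{Words associated with a sequence of heights}\label{sec:words}

\subsection{Background on dynamical systems}
Let $(Y,T,\mu)$ be an ergodic system on a standard probability space.
We use additive notation: a real number $\beta$ is an \emph{eigenvalue} if there is a measurable map $f_\beta:Y\to\R/\Z$ with $f_\beta\circ T=f_\beta+\beta$ almost everywhere.
The eigenvalues form a countable subgroup of $\R$ containing $\Z$.

If the eigenfunctions associated with a subgroup $E\supset\Z$ generate the $\sigma$-algebra, then the functions $e^{2\pi if_\beta}$, $\beta\in E$, span $L^2(\mu)$.
The system then has discrete spectrum and $E$ is its whole group of eigenvalues.
By the theorem of Halmos and von Neumann, such a system is determined by $E$ up to isomorphism \cite[Chapter 3]{Wal}.
An ergodic translation of a group $Z$ has discrete spectrum, and $E/\Z$ is isomorphic to the dual of $Z$.
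Thus $E$ has rank $\dim Z+1$.

\subsection{Towers associated with a sequence of heights}
A sequence of integers $(h_n)_{n\ge0}$ is \emph{admissible} if
\[
h_0=1,\qquad h_{n+1}\ge6h_n,\qquad \sum_n\frac{h_n}{h_{n+1}}<\infty.
\]
We then write $h_{n+1}=k_nh_n+s_n$ with $h_n\le s_n<2h_n$, so that
\begin{equation}\label{eq:k}
\frac{h_{n+1}}{2h_n}\le k_n\le\frac{h_{n+1}}{h_n},
\end{equation}
and we define $U_n$ by \eqref{eq:words}. It has length $h_n$.

The associated system $(Y,T,\mu)$ is built by cutting and stacking \cite{Fer97}.
The tower $\Tcal_0$ has one level.
The tower $\Tcal_{n+1}$ is obtained by cutting $\Tcal_n$ into $k_n$ columns of equal width, stacking them, and adding $s_n$ new levels on top.
The map $T$ moves each level to the next one.
Since $\sum s_n/h_{n+1}<\infty$, the union $Y$ of the towers has finite measure, which we normalize.
The system is ergodic, and the levels of the towers separate points and generate the $\sigma$-algebra.

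For $y\in\Tcal_n$, let $t_n(y)\in\{0,\dots,h_n-1\}$ be its level and $i_n(y)\in\{0,\dots,k_n-1\}$ its column. Then
\begin{equation}\label{eq:digits}
t_{n+1}=t_n+i_nh_n\quad\text{on }\Tcal_n.
\end{equation}
The map $(t_n,i_n,i_{n+1},\dots)$ identifies $\Tcal_n$ with a product of finite sets carrying the uniform measure.

\begin{lemma}\label{lem:eigen}
If $\sum_nk_n\dist(h_n\beta,\Z)<\infty$, then $f_\beta=\lim_n t_n\beta \pmod 1$ exists and is an eigenfunction for $\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq:digits}, the convergence is uniform on each tower.
For almost every $y$, we have $t_n(Ty)=t_n(y)+1$ for all large $n$.
\end{proof}

\subsection{Factor complexity}
We give the letter $1$ to $\Tcal_0$ and the letter $0$ to its complement.
The levels of $\Tcal_n$ then spell $U_n$.

\begin{proposition}\label{prop:complexity}
This partition is generating, and its complexity satisfies $p(\ell)\le3\ell-1$ for all $\ell\ge1$.
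\end{proposition}

\begin{proof}
For each $n$, almost every name is a concatenation of zeros and of infinitely many copies of $U_n$ in both directions, one for each passage through $\Tcal_n$.
We call these copies \emph{$n$-words}.
Set $z_n=s_0+\dots+s_{n-1}$.
The word $U_n$ starts with $1$ and ends with $10^{z_n}$, and the number of zeros between two successive letters $1$ of $U_n$ belongs to $\{z_0,\dots,z_{n-1}\}$.
Hence a letter $1$ of the name is the last $1$ of an $n$-word if and only if it is followed by at least $z_n$ zeros.
So the name of $y$ determines whether $y\in\Tcal_n$ and, if so, the value $t_n(y)$.
The partition is generating.

The difference $p(\ell+1)-p(\ell)$ is the number of factors $u$ of length $\ell$ such that $u0$ and $u1$ are both factors.
Let $u\ne0^\ell$ be such a word.
Since $u1$ is a factor, $u$ ends with $10^{z_n}$ for some $n\ge0$.

In an occurrence of $u1$, the word $u$ ends with the $j$-th $n$-word of an $(n+1)$-word, for some $1\le j<k_n$.
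Every $(n+1)$-word is preceded by more than $z_n$ zeros.
So one of the words $u$ and $00^{z_n}U_n^j$ is a suffix of the other.

In an occurrence of $u0$, the word $u$ ends with the last $n$-word of an $(n+1)$-word.
So one of the words $u$ and $U_n^{k_n}$ is a suffix of the other, and the latter ends with $10^{z_n}U_n^j$.

It follows that $\ell\le z_n+jh_n$.
Thus $u$ is the suffix of length $\ell$ of $U_n^{k_n}$, and $z_n<\ell<h_{n+1}$.
As $z_{n+2}\ge s_{n+1}\ge h_{n+1}$, at most two values of $n$ are possible for a given $\ell$.
Counting $0^\ell$, we get $p(\ell+1)-p(\ell)\le3$.
We conclude with $p(1)=2$.
\end{proof}

\section{Chains of approximations}\label{sec:chains}

In this section, $E$ is a finitely generated subgroup of $\R$ containing $1$, of rank $d+1\ge3$.

\subsection{The lattice of approximations}
Let $\iota:E\to\R$ be the inclusion, and set
\[
\Lambda=\Hom(E,\Z),\qquad W=\{w\in\Hom(E,\R)\mid w(1)=0\}.
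\]
The \emph{height} and the \emph{error} of $P\in\Hom(E,\R)$ are
\[
h(P)=P(1)\in\R,\qquad\theta(P)=h(P)\,\iota-P\in W.
\]
If $P\in\Lambda$, then $h(P)$ is an integer and
\begin{equation}\label{eq:mod1}
h(P)\beta\equiv\theta(P)(\beta)\pmod 1\qquad\text{for all }\beta\in E.
\end{equation}
When $E=\Z+\Z\alpha_1+\dots+\Z\alpha_d$, an element of $\Lambda$ is a pair $(q,\mathbf p)\in\Z\times\Z^d$, with height $q$ and error $q\alpha-\mathbf p$.
For a sequence $(P_j)$, we write $h_j=h(P_j)$ and $\theta_j=\theta(P_j)$.

The map $(h,\theta)$ identifies $\Lambda$ with a lattice of $\R\times W$, whose dual lattice is $E$.
The \emph{axis} $\R\times\{0\}$ is spanned by $\iota$.
No nonzero element of $E$ vanishes on the axis, so the axis lies in no proper rational subspace.
Hence $\theta$ is injective on each such subspace, and $\theta(\Lambda)$ is dense in $W$.
By density, the vectors of $\Lambda$ whose error lies in a given neighborhood of $0$ generate $\Lambda$.

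\begin{definition}
A \emph{chain} is a finite or infinite sequence $P_0,P_1,\dots$ of elements of $\Lambda$ with positive heights.
Given a norm $\|\cdot\|$ on $W$, the \emph{cost} of the step from $P_j$ to $P_{j+1}$ is
\[
\frac{h_j}{h_{j+1}}+\frac{h_{j+1}}{h_j}\,\|\theta_j\|.
\]
The cost of the chain is the sum of the costs of its steps.
\end{definition}

The first term controls the measure of the new levels of a tower, and the second one controls the series of Lemma~\ref{lem:eigen}.
Note that the cost of a step depends on $P_{j+1}$ only through its height.

\subsection{Infinite chains of small cost}
Fix a norm on $W$ and set
\[
\delta(r)=\min\{\|\theta(P)\| \mid P\in\Lambda,\ 2^r\le h(P)<2^{r+1}\}.
\]
This is a positive real number for all large integers $r$.
It need not be monotone, and it may tend to $0$ very slowly.
However, it cannot take the same order of magnitude many times.

\begin{lemma}\label{lem:few}
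For every $\rho>0$, at most $2\cdot9^d$ integers $r$ satisfy $\rho<\delta(r)\le2\rho$.
\end{lemma}

\begin{proof}
Let $r'\le r-2$ be two such integers, and let $P'$ and $P$ realize the minima.
The height of $Q=P-P'$ lies between $2^{r-1}$ and $2^{r+1}$, so $Q$ or $2Q$ has its height in $[2^r,2^{r+1})$.
Therefore $\|\theta(P)-\theta(P')\|>\rho/2$.
By comparison of volumes, a ball of radius $2\rho$ contains at most $9^d$ points at mutual distance more than $\rho/2$.
We apply this to even and to odd $r$.
\end{proof}

\begin{proposition}\label{prop:chain}
There is a constant $c_d$, depending only on $d$, with the following property.
Assume that $\Lambda$ has a basis whose heights lie in $(0,H]$ and whose errors have norm at most $\eta<(d+1)^{-2}$.
Then every vector of height $H$ in this basis is the first term of an infinite chain of cost at most $c_d\sqrt\eta$.
\end{proposition}

\begin{proof}
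Let $r_1$ be the least integer with $2^{r_1}\ge H/\sqrt\eta$.
For $r\ge r_1$, we have $2^r>(d+1)H$.
Rounding the coordinates of the point $(3\cdot2^{r-1},0)$ in the given basis shows that $\delta(r)\le(d+1)\eta<1$.
By Lemma~\ref{lem:few},
\[
\sum_{r\ge r_1}\sqrt{\delta(r)}\le2\cdot9^d\sum_{l\ge0}\sqrt{2^{-l}(d+1)\eta}\le8\cdot9^d\sqrt{(d+1)\eta}.
\]
For $j\ge1$, let $P_j$ realize $\delta(r_j)$, and set $r_{j+1}=r_j+\lceil\log_2\delta(r_j)^{-1/2}\rceil>r_j$.
Then $h_{j+1}/h_j$ lies between $\frac12\delta(r_j)^{-1/2}$ and $4\delta(r_j)^{-1/2}$.
So the step from $P_j$ to $P_{j+1}$ costs at most $6\sqrt{\delta(r_j)}$.
The step from the given vector $P_0$ to $P_1$ costs at most $5\sqrt\eta$.
\end{proof}

\subsection{Blocks}
Chains of finite cost produce eigenfunctions.
To obtain an isomorphism, we will insert finite chains of a special form.

\begin{definition}\label{def:block}
A \emph{block} is a chain $(P_0,\dots,P_d)$ which is a basis of $\Lambda$, satisfies $h_{j+1}\ge6h_j$ for $j<d$, and for which there exist $\beta\in E$, $\beta>0$, and $x_0,\dots,x_{d-1}\in[0,1)$ such that
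\[
P_0(\beta)=\dots=P_{d-1}(\beta)=0,\qquad P_d(\beta)=1,\qquad\theta_d=-\sum_{j<d}x_j\theta_j.
\]
\end{definition}

The vectors $P_0,\dots,P_{d-1}$ span a rational hyperplane, so $\theta_0,\dots,\theta_{d-1}$ is a basis of $W$.
Evaluating the errors at $\beta$ gives
\begin{equation}\label{eq:block}
\theta_j(\beta)=h_j\beta\quad(j<d),\qquad h_d=\frac1\beta-\sum_{j<d}x_jh_j\le\frac1\beta.
\end{equation}
With $k_j=\lfloor h_{j+1}/h_j\rfloor-1$ as in Section~\ref{sec:words}, the \emph{norm of the block} is defined by
\[
\Big\|\sum_{j<d}y_j\theta_j\Big\|=\max_{j<d}\frac{|y_j|}{k_j}.
\]

We will show that blocks of small cost exist for every $E$.
We use two facts from the geometry of numbers \cite{Cas}.
The first is Minkowski's second theorem.
The second is the following: if $v_1,\dots,v_n$ are independent vectors of a lattice of rank $n$, then the lattice has a basis of the form
\begin{equation}\label{eq:basis}
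b_j=\sum_{l\le j}y_{jl}v_l,\qquad|y_{jl}|\le1,
\end{equation}
with $b_1=v_1$ if $v_1$ is primitive.

Until the end of the section, $|\cdot|$ is a fixed norm on $W$.
For $\beta\in E$, we set $\Lambda_\beta=\{P\in\Lambda\mid P(\beta)=0\}$.

\begin{lemma}\label{lem:hyperplane}
For every $\eps>0$, there are arbitrarily small primitive elements $\beta>0$ of $E$ such that $\Lambda_\beta$ has a basis whose vectors satisfy $|h|\le\eps/\beta$ and $|\theta|\le\eps$.
\end{lemma}

\begin{proof}
For $T\ge1$, consider the norm $N_T=\max(|h|/T,\ T^{1/d}|\theta|)$ on $\R\times W$.
The volume of its unit ball does not depend on $T$.
Let $\lambda_1\le\dots\le\lambda_{d+1}$ be the successive minima of $\Lambda$, which are continuous functions of $T$.
In this proof, the constants implied by $\ll$ depend only on $E$ and $|\cdot|$.
By Minkowski's theorem, $1\ll\lambda_1\cdots\lambda_{d+1}\ll1$.
Since the vectors with small error generate $\Lambda$, we have
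\begin{equation}\label{eq:top}
T^{-1/d}\lambda_{d+1}\to0\qquad(T\to\infty).
\end{equation}

There are arbitrarily large $T$ with $\lambda_{d-1}=\lambda_d$.
This is an observation of Schmidt and Summerer \cite{SS}, whose proof we recall.
Otherwise, for large $T$, the lattice vectors of norm less than $\lambda_d$ span a subspace $V$ of dimension $d-1\ge1$, which is locally constant in $T$, hence constant.
As $\theta$ is injective on $V$, the errors of the nonzero vectors of $V\cap\Lambda$ are bounded away from $0$.
So $\lambda_1\to\infty$, a contradiction.

Take such a $T$.
By \eqref{eq:basis}, $\Lambda$ has a basis $Q_1,\dots,Q_{d+1}$ with $N_T(Q_j)\ll\lambda_j$.
Let $\beta_1,\dots,\beta_{d+1}$ be the dual basis of $E$.
The coordinates of the point $(T,0)=T\iota$ in the basis $(Q_j)$ are the numbers $T\beta_j$.
This point has norm $1$, so Cramer's rule gives
\[
|\beta_j|\ll\frac1{T\lambda_j}.
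\]
Let $\nu>0$ be small and let $M$ be a large integer. There are two cases.

If $\lambda_d\le\nu\lambda_{d+1}$, take $\beta=|\beta_{d+1}|$.
The basis $Q_1,\dots,Q_d$ of $\Lambda_\beta$ satisfies $|h|\,\beta\ll\nu$ and $|\theta|\ll T^{-1/d}\lambda_{d+1}$.

Otherwise, $\lambda_{d-1}=\lambda_d>\nu\lambda_{d+1}$.
By the pigeonhole principle, there is a primitive vector $a\in\Z^3$, with entries at most $M$ in absolute value, such that
\[
0<\beta:=a_1\beta_{d-1}+a_2\beta_d+a_3\beta_{d+1}\ll\frac1{M^2\nu T\lambda_{d+1}}.
\]
The lattice $a^\perp\cap\Z^3$ contains two independent vectors with entries at most $M$, so it has a basis with entries at most $2M$.
The two corresponding combinations of $Q_{d-1},Q_d,Q_{d+1}$, together with $Q_1,\dots,Q_{d-2}$, form a basis of $\Lambda_\beta$.
Its vectors satisfy $N_T\ll M\lambda_{d+1}$.
Hence $|h|\,\beta\ll1/(M\nu)$ and $|\theta|\ll MT^{-1/d}\lambda_{d+1}$.

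We choose $\nu$ small, then $M$ large, and finally $T$ large, using \eqref{eq:top}.
In both cases $\beta$ tends to $0$ as $T\to\infty$, because $\lambda_{d+1}\gg1$.
\end{proof}

\begin{proposition}\label{prop:block}
For every $\gamma>0$, there are blocks whose cost for $|\cdot|$ is at most $\gamma$ and whose first height is arbitrarily large.
\end{proposition}

\begin{proof}
Fix $K\ge24$ with $4d/K\le\gamma/2$.
Let $\eps>0$ be small, and let $\beta$ be given by Lemma~\ref{lem:hyperplane}.
We write $O(\eps)$ for a quantity bounded by $\eps$ times a constant depending only on $d$ and $K$.
Since $E$ is discrete in the dual of $\R\times W$, the norm of the linear form $w\mapsto w(\beta)$ on $W$ tends to infinity as $\beta\to0$.
We may thus assume that this norm is at least $1/\eps$.
Set
\[
T_j=K^{j-d}/\beta\qquad(0\le j\le d).
\]

There is $w\in W$ with $w(\beta)=T_0\beta$ and $|w|\le\eps$.
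The point $(T_0,w)$ lies in the span of $\Lambda_\beta$.
Rounding its coordinates in the basis of Lemma~\ref{lem:hyperplane}, we obtain $Q\in\Lambda_\beta$ with $T_0/2\le h(Q)\le2T_0$ and $|\theta(Q)|=O(\eps)$.
Let $P_0$ be the primitive vector of which $Q$ is a positive multiple.
Then
\begin{equation}\label{eq:P0}
0<h_0\le2T_0,\qquad |\theta_0|=O(\eps)\,h_0/T_0.
\end{equation}
In particular $\theta_0\to0$ as $\eps\to0$, which forces $h_0\to\infty$.

Apply \eqref{eq:basis} to $P_0$ followed by $d-1$ suitable vectors of the basis of Lemma~\ref{lem:hyperplane}.
This gives a basis $P_0,Q_1,\dots,Q_{d-1}$ of $\Lambda_\beta$ with $|h(Q_j)|\le3T_0$ and $|\theta(Q_j)|=O(\eps)$.
For $1\le j<d$, let $P_j$ be obtained by adding to $Q_j$ an integer multiple of $P_0$, so that $T_j\le h_j\le2T_j$.
By \eqref{eq:P0}, we still have $|\theta_j|=O(\eps)$.

As $\beta$ is primitive, there is $P_d\in\Lambda$ with $P_d(\beta)=1$.
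It completes $P_0,\dots,P_{d-1}$ to a basis of $\Lambda$.
After adding an element of $\Lambda_\beta$, its error has the form required in Definition~\ref{def:block}.
Then \eqref{eq:block} gives $T_d/2\le h_d\le T_d$.

We now have $h_{j+1}/h_j\ge K/4$ for all $j<d$, so we have built a block.
Moreover $|\theta_j|\,h_{j+1}/h_j=O(\eps)$.
For $j=0$ this follows from \eqref{eq:P0}, and for $j\ge1$ from $h_{j+1}/h_j\le2K$.
The cost is therefore at most $4d/K+O(\eps)$.
\end{proof}

\section{Symbolic representation of a translation}\label{sec:repr}

In this section, we prove the following result.

\begin{proposition}\label{prop:iso}
Let $E$ be a countable subgroup of $\R$ containing $\Z$, of rank at least $3$.
There is an admissible sequence whose associated system $(Y,T,\mu)$ has discrete spectrum with group of eigenvalues $E$.
\end{proposition}

\subsection{Choice of the heights}
Write $E$ as the union of finitely generated groups $E_1\subset E_2\subset\cdots$, with $1\in E_1$, of ranks $d_i+1\ge3$.
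Let $\Lambda_i$ and $W_i$ be the associated lattices and spaces.
Restriction maps $\Lambda_{i+1}$ to $\Lambda_i$ and $W_{i+1}$ to $W_i$.
It preserves heights and commutes with $\theta$.
Set $\eps_i=2^{-i}/d_i$.
We construct by induction a block of $\Lambda_i$, with norm $\|\cdot\|_i$, and a chain that follows it.

Let $|\cdot|_i$ be a norm on $W_i$.
If $i>1$, we choose it so that $\|w|_{E_{i-1}}\|_{i-1}\le|w|_i$ for all $w\in W_i$.
By Proposition~\ref{prop:block}, there is a block of $\Lambda_i$ whose cost for $|\cdot|_i$ is at most $\gamma_i$, where $\gamma_i\le\eps_i/8$ is as small as we wish.
By \eqref{eq:k}, the unit ball of $\|\cdot\|_i$ is contained in that of $|\cdot|_i$, that is,
\[
|\cdot|_i\le\|\cdot\|_i.
\]
All the errors of the block have $\|\cdot\|_i$-norm at most $\max_j1/k_j\le2\gamma_i$.
So, if $\gamma_i$ is small enough, Proposition~\ref{prop:chain} gives an infinite chain in $\Lambda_i$ that starts at the last vector of the block and whose cost for $\|\cdot\|_i$ is at most $\eps_i/8$.

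It remains to link this chain $(P_j)$ to the next block, whose first height $H$ can be taken arbitrarily large.
Let $\nu=\eps_i/16$ and let $j$ be the last index with $h_j\le\nu H$.
The step from $P_j$ to the height $H$ costs at most
\[
\nu+\nu^{-1}\,\frac{h_{j+1}}{h_j}\,\|\theta_j\|_i.
\]
The second term tends to $0$ as $H\to\infty$, because the chain has finite cost.
We choose $H$ so that this step costs at most $\eps_i/8$, and we cut the chain after $P_j$.

We number all the vectors consecutively as $P_1,P_2,\dots$, and we set $h_0=1$ and $h_j=h(P_j)$.
We may assume $h_1\ge6$.
The sequence $(h_j)$ is admissible, since the costs are summable and each is at most $1/16$.
Let $P_{n_i},\dots,P_{N_i}$ be the $i$-th block, so that $N_i=n_i+d_i$.
For $j\ge n_i$, we regard $P_j$ as an element of $\Lambda_i$ by restriction.
All the norms used after the $i$-th block dominate $\|\cdot\|_i$, so
\begin{equation}\label{eq:tail}
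\sum_{j\ge N_i}k_j\|\theta_j\|_i\le\frac38\sum_{l\ge i}\eps_l\le\eps_i.
\end{equation}
We also have
\begin{equation}\label{eq:invk}
\sum_{n_i\le j<N_i}\frac1{k_j}\le2\gamma_i\le\frac{\eps_i}4.
\end{equation}

Let $(Y,T,\mu)$ be the system associated with $(h_j)$.
By \eqref{eq:mod1}, \eqref{eq:tail} and Lemma~\ref{lem:eigen}, every $\beta\in E$ is an eigenvalue.
For $\beta\in E_i$ and $y\in\Tcal_{N_i}$, the eigenfunction is given by
\begin{equation}\label{eq:f}
f_\beta(y)=t_{N_i}(y)\,\beta+\tau_y(\beta)\pmod1,\qquad\text{where }\tau_y=\sum_{j\ge N_i}i_j(y)\,\theta_j\in W_i.
\end{equation}

\subsection{The eigenfunctions determine the levels}
Let $Y_i$ be the set of points $y\in\Tcal_{n_i}$ such that
\[
\eps_ik_j\le i_j(y)\le(1-\eps_i)k_j-1\qquad\text{for all }n_i\le j<N_i.
\]
By \eqref{eq:invk}, we have $\mu(Y_i)\ge(1-2d_i\eps_i-\eps_i)\,\mu(\Tcal_{n_i})$, and this tends to $1$.

\begin{lemma}\label{lem:inject}
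If $y,y'\in Y_i$ and $f_\beta(y)=f_\beta(y')$ for all $\beta\in E_i$, then $t_{n_i}(y)=t_{n_i}(y')$.
\end{lemma}

\begin{proof}
We write $n$, $N$ and $\eps$ for $n_i$, $N_i$ and $\eps_i$.
Set $t=t_N(y)$ and $t'=t_N(y')$.
By \eqref{eq:f}, the homomorphism
\[
P=(t'-t)\,\iota+\tau_{y'}-\tau_y
\]
takes integer values on $E_i$, so $P\in\Lambda_i$.
Its height is $t'-t$ and its error is $\tau_y-\tau_{y'}$.
By \eqref{eq:tail}, $\|\theta(P)\|_i\le\eps$, which means that
\[
\theta(P)=\sum_{n\le j<N}c_j\theta_j\qquad\text{with }|c_j|\le\eps k_j.
\]

Let $\beta$ be the element of $E_i$ associated with the block.
By \eqref{eq:block},
\[
|\theta(P)(\beta)|\le\eps\beta\sum_{n\le j<N}k_jh_j\le2\eps\beta h_N.
\]
The condition on the digit $i_{N-1}$ gives $|t'-t|<(1-2\eps)h_N$.
Hence
\[
|P(\beta)|=|(t'-t)\beta-\theta(P)(\beta)|<\beta h_N\le1.
\]
Since $P(\beta)$ is an integer, it is zero.
So $P$ is an integer combination of $P_n,\dots,P_{N-1}$.
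The errors of these vectors are independent, so the coefficients are the $c_j$.
Taking heights, we obtain
\[
t'=t_n(y)+\sum_{n\le j<N}(i_j(y)+c_j)\,h_j.
\]
Each $i_j(y)+c_j$ is an integer in $\{0,\dots,k_j-1\}$.
An expansion of this form is unique, because the digits are recovered by successive Euclidean divisions by $h_{N-1},\dots,h_n$.
Therefore $t_n(y')=t_n(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Let $F=(f_\beta)_{\beta\in E}$ and let $A$ be a level of some tower.
For large $i$, it is a union of levels of $\Tcal_{n_i}$.
In the product topology of $\Tcal_{n_i}$, the set $A\cap Y_i$ is compact and $F$ is continuous.
So $A'=F^{-1}(F(A\cap Y_i))$ belongs to the $\sigma$-algebra generated by $F$.
By Lemma~\ref{lem:inject}, $A'\cap Y_i=A\cap Y_i$.
Since $\mu(Y_i)\to1$, the set $A$ belongs to this $\sigma$-algebra up to a null set.
The levels generate the $\sigma$-algebra of $Y$, hence so do the eigenfunctions $f_\beta$, $\beta\in E$.
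\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
On the circle, the Sturmian partition has complexity $n+1\le3n-1$.
If $\dim Z\ge2$, the group of eigenvalues of the translation has rank at least $3$.
By Proposition~\ref{prop:iso} and the theorem of Halmos and von Neumann, the translation is isomorphic to the system associated with an admissible sequence.
We transport to $Z$ the partition of Proposition~\ref{prop:complexity}.
\end{proof}

\section{Optimality of the constant $3$}\label{sec:optimal}

In Section~\ref{sec:repr}, each run of zeros is a new parameter, which can be adjusted to any number of eigenvalues.
We now show that a system of complexity at most $(3-\eps)n$ has too few parameters for this.

Fix $\eps>0$ and an integer $K\ge8$ with $K>6/\eps$.
Set $L=K^2+10$ and $c=1/(4L+4)$.
Let $\mu$ be an ergodic measure for the shift $S$ on a finite alphabet.
Assume that its complexity, which counts the words of positive measure, satisfies
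\begin{equation}\label{eq:hyp}
p(n)\le(3-\eps)n\qquad\text{for all }n\ge K^{J_0-1},
\end{equation}
where $J_0\ge5$.

\subsection{Background on Rauzy graphs}
The Rauzy graph of order $m$ has the factors of length $m$ as vertices and those of length $m+1$ as edges, each going from its prefix to its suffix.
It is strongly connected by ergodicity.
Its cycle space modulo $2$ has dimension $p(m+1)-p(m)+1$.

For each $j\ge J_0$, there is an integer $m_j\in[2K^{j-1},K^j)$ with $p(m_j+1)-p(m_j)\le2$.
Indeed, otherwise $p(K^j)\ge(3-6/K)K^j$, which contradicts \eqref{eq:hyp}.
Let $G_j$ be the Rauzy graph of order $m_j$.
By a \emph{cycle} we mean a simple directed cycle.
The graph $G_j$ has at most $3m_j$ vertices and its cycle space has dimension at most $3$.
So it has at most $7$ cycles.
Let $\Hcal_j$ be the set of their lengths.

If $j<j'$, a cycle of $G_{j'}$ projects to a closed walk of the same length in $G_j$.
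Hence
\begin{equation}\label{eq:comb}
\text{every element of $\Hcal_{j'}$ is a sum of elements of $\Hcal_j$.}
\end{equation}

A cycle $C$ of $G_j$ spells a periodic word $C^\infty$, whose least period is the length $|C|$.
We say that $C$ \emph{survives} in $G_{j'}$ if all the subwords of length $m_{j'}+1$ of $C^\infty$ are factors.
It then defines a cycle of $G_{j'}$ of the same length, still denoted by $C$.
Conversely, every cycle of $G_{j'}$ of length at most $m_j$ arises in this way from a cycle of $G_j$.

A cycle $C$ of $G_j$ is \emph{short} if $|C|\le m_j/8$.
A short cycle is \emph{heavy in $G_j$} if the set
\[
B_j(C)=\{x\mid x_{[0,\lfloor m_j/2\rfloor)}\text{ occurs in }C^\infty\}
\]
has measure at least $c$, and \emph{light} otherwise.
A light cycle remains light as long as it survives.

\subsection{Return times}
An integer $g$ is a \emph{$j$-return} if $K^{j-1}/4\le g\le4K^j$ and
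\[
\mu\{x\mid x_{[0,j)}=x_{[g,g+j)}\}\ge c.
\]
For a positive integer $a$, let $[a]_j$ be the least multiple of $a$ that is at least $K^{j-1}/4$.

\begin{lemma}\label{lem:return-eigen}
If $g_j$ is a $j$-return for all large $j$, then $\dist(g_j\beta,\Z)\to0$ for every eigenvalue $\beta$.
\end{lemma}

\begin{proof}
Let $f=e^{2\pi if_\beta}$, and let $f'$ be a function of finitely many coordinates.
For large $j$, we have $f'\circ S^{g_j}=f'$ on a set of measure at least $c$.
Integrating $|f\circ S^{g_j}-f|$ over this set gives $c\,|e^{2\pi ig_j\beta}-1|\le2\|f-f'\|_1$.
The right-hand side can be made arbitrarily small.
\end{proof}

The third part of the next lemma is where the bound $3$ is used.

\begin{lemma}\label{lem:returns}
Let $j\ge J_0$.
\begin{enumerate}[\rm(i)]
\item If $G_j$ has no short cycle, then $[a]_j$ is a $j$-return for some $a\in\Hcal_j$.
\item If $C$ is heavy in $G_j$, then $[\,|C|\,]_j$ is a $j$-return.
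\item If $C$ is light in $G_j$, then $G_j$ has exactly one cycle $C^*$ with no vertex in $C$, and $[\,|C^*|\,]_j$ is a $j$-return.
If moreover $C$ survives in $G_{j+1}$, then so does $C^*$, and it is again the cycle with no vertex in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_j$, and note that $j\le m/8$.
Almost every $x$ defines a walk $(x_{[i,i+m)})_{i\in\Z}$ in $G_j$.

(i) Between the times $0$ and $3m$, the walk goes around a cycle.
So $x_{[i,i+m)}=x_{[i+a,i+a+m)}$ for some $i<3m$ and $a\in\Hcal_j$.
Consequently, for at least $m/2$ times $i'\in[0,4m)$, the point $S^{i'}x$ belongs to
\[
\bigcup_{a\in\Hcal_j}\{x\mid x_{[0,j)}=x_{[a,a+j)}\}.
\]
This union thus has measure at least $1/8$, and one of its sets has measure at least $1/56\ge c$.
The corresponding $a$ satisfies $m/8<a\le3m$, so $a=[a]_j$ is a $j$-return.

(ii) The integer $g=[\,|C|\,]_j$ is at most $m/4$.
So $x_{[0,j)}=x_{[g,g+j)}$ on $B_j(C)$.

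(iii) The graph $G_j$ is not reduced to $C$, since $\mu(B_j(C))<1$.
By strong connectivity, some cycle $C'$ uses an edge that starts on $C$ and is not an edge of $C$.
Two distinct cycles with no vertex in $C$ would form, with $C$ and $C'$, four independent elements of the cycle space.
So there is at most one such cycle.

If the walk of $x$ meets $C$ at a time in $[0,Lm]$, then $S^{i}x\in B_j(C)$ for at least $m/2$ times $i\in[0,(L+1)m)$.
The set of such $x$ therefore has measure at most $2(L+1)\mu(B_j(C))<1/2$.

Consider any other $x$.
Its walk avoids $C$ for more than $3m$ steps, so a cycle $C^*$ with no vertex in $C$ exists.
By uniqueness of $C^*$, during the interval $[0,Lm]$ the walk visits each vertex outside $C^*$ at most once, and it cannot leave $C^*$ and come back.
Hence it runs along $C^*$ between the times $3m$ and $(L-3)m$.

We have shown that, with probability at least $1/2$, the word $x_{[0,(K^2+5)m)}$ occurs in $(C^*)^\infty$.
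Since $[\,|C^*|\,]_j\le m/8+3m$, this integer is a $j$-return.
Since $m_{j+1}+|C^*|<(K^2+5)m$, the cycle $C^*$ survives in $G_{j+1}$.
It still has no vertex in $C$, as can be seen on prefixes of length $m$.
\end{proof}

\subsection{Counting the sequences of return times}

\begin{lemma}\label{lem:count}
There is a constant $A$, depending only on $K$, with the following property.
For each $\mu$ satisfying \eqref{eq:hyp} one can choose $j$-returns $g_j$, $j\ge J_0$, so that for every $J\ge J_0$ the sequence $(g_{J_0},\dots,g_J)$ takes at most $A^J$ values as $\mu$ varies.
\end{lemma}

\begin{proof}
We define indices $j_0=J_0<j_1<\cdots$.
Let $C_r$ be a shortest cycle of $G_{j_r}$.
If it is not short, set $j_{r+1}=j_r+1$.
If it is short, let $j_{r+1}$ be the first $j$ such that $C_r$ does not survive in $G_j$; if there is none, set $j_{r+1}=\infty$ and stop.

We \emph{mark} the indices $j_r$.
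When $C_r$ is short, we also mark the first $j\in[j_r,j_{r+1})$ at which it is light, if there is one.
By Lemma~\ref{lem:returns}, for every $j$ there is a $j$-return of the form $g_j=[a]_j$ with $a\in\Hcal_{j'}$, where $j'$ is the last marked index not exceeding $j$.
Indeed, we take $a=|C_r|$ while $C_r$ is heavy, and $a=|C_r^*|$ once it is light, and the cycle $C_r^*$ does not change until $j_{r+1}$.

There are at most $3^J$ choices for the marked indices up to $J$, together with the indication of which are the $j_r$.
Once the sets $\Hcal_j$ are known for marked $j$, there are at most $7^J$ choices for the $g_j$.
It remains to count these sets.

We claim that, for $r\ge7$,
\begin{equation}\label{eq:shortest}
|C_r|>m_{j_{r-7}}/8\ge K^{j_{r-7}-1}/4.
\end{equation}
The lengths $|C_r|$ are nondecreasing by \eqref{eq:comb}.
If the claim failed, the cycles $C_{r-7},\dots,C_r$ would all be short, and they would all come from cycles of $G_{j_{r-7}}$.
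They would be distinct, since $C_q$ does not survive in $G_{j_{q+1}}$.
But $G_{j_{r-7}}$ has at most $7$ cycles. This proves \eqref{eq:shortest}.

Set $j_r=0$ for $r<0$, and let $j\in(j_r,j_{r+1}]$ be marked.
By \eqref{eq:comb} and \eqref{eq:shortest}, each element of $\Hcal_j$ is a combination of elements of $\Hcal_{j_r}$ with nonnegative integer coefficients at most $3K^j/|C_r|\le12K^{j-j_{r-7}+1}$.
So, given $\Hcal_{j_r}$, there are at most
\[
\big(13K^{j-j_{r-7}+1}\big)^{49}
\]
possibilities for $\Hcal_j$.
Each interval $(j_r,j_{r+1}]$ contains at most two marked indices, and
\[
\sum_{r:\,j_r<J}\big(\min(j_{r+1},J)-j_{r-7}\big)\le8J.
\]
Finally, there are at most $(3K^J+1)^7$ possibilities for $\Hcal_{J_0}$.
The product of all these bounds is at most $A^J$ for a suitable $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha\in[0,1)^d$ with $\kappa(\alpha)<3-\eps$.
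Its coordinates are eigenvalues of a measure $\mu$ that satisfies \eqref{eq:hyp} for some $J_0$.
Let $(g_j)$ be given by Lemma~\ref{lem:count} and set $\gamma=1/(64K^2)$.
By Lemma~\ref{lem:return-eigen}, there are $J_1\ge J_0$ and vectors $\mathbf p_j\in\Z^d$ with
\[
\|g_j\alpha-\mathbf p_j\|_\infty\le\gamma\qquad\text{for all }j\ge J_1.
\]
Since $g_{j+1}/g_j\le16K^2$, we have
\[
\Big\|\mathbf p_{j+1}-\frac{g_{j+1}}{g_j}\,\mathbf p_j\Big\|_\infty\le(1+16K^2)\gamma<\frac12.
\]
So $\mathbf p_J$ is determined by $\mathbf p_{J_1}$ and $g_{J_1},\dots,g_J$.
The vector $\alpha$ lies in the cube of center $\mathbf p_J/g_J$ and side $2\gamma/g_J\le K^{-J}$.

For fixed $J_0$, $J_1$ and $\mathbf p_{J_1}$, the corresponding vectors $\alpha$ are thus covered, for every $J\ge J_1$, by $A^J$ cubes of side $K^{-J}$.
They form a set of Hausdorff dimension at most $D=\log A/\log K$, and $D$ depends only on $\eps$.
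A countable union gives the first statement.
The second one follows from it and from Theorem~\ref{thm:A}.

The argument only used that the coordinates of $\alpha$ are eigenvalues of $\mu$.
So it applies to the first $d$ coordinates of any $\alpha\in\T^\infty$ with $\kappa(\alpha)<3-\eps$.
Taking $d>D$ shows that such $\alpha$ form a null set.
As $\eps$ is arbitrary, $\kappa(\alpha)=3$ almost everywhere on $\T^\infty$.
\end{proof}

\section{Uniformly recurrent codings}\label{sec:minimal}

We keep the system $(Y,T,\mu)$ associated with an admissible sequence, and we only change the letters given to the new levels.
Choose indices $a_0<a_1<\cdots$ with $h_{a_{e+1}}\ge4h_{a_e}^2$.
For $a_{e+1}\le n<a_{e+2}$, set $m(n)=a_e$.
Define
\[
V_0=1,\qquad V_{n+1}=V_n^{k_n}R_n,
\]
where $R_n=0^{s_n}$ for $n<a_1$, and
\[
R_n=(V_m0)^{b}\,V_m^{b'},\qquad m=m(n),
\]
for $n\ge a_1$.
The exponents are chosen so that $|R_n|=s_n$ and both powers have length at least $h_n/4$.
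This is possible because $h_m(h_m+1)\le h_n/2$: take $b\equiv s_n\pmod{h_m}$ with $h_n/4\le b(h_m+1)\le3h_n/4$.

Then $|V_n|=h_n$, and there is a partition of $Y$ into two sets for which the levels of $\Tcal_n$ spell $V_n$ for every $n$.
Its factors are the subwords of the words $V_n$.

\begin{lemma}\label{lem:generating}
This partition is generating.
\end{lemma}

\begin{proof}
We first show that $V_{n+1}$ is not a proper power when $n\ge a_1$.
Otherwise, it is a power of a word $w$ with $|w|\le h_{n+1}/2$.
Its prefix $V_n^{k_n}$ has the periods $h_n$ and $|w|$, and its length is at least $h_n+|w|$.
By the theorem of Fine and Wilf, $V_n$ and $w$ are powers of a common word.
So $R_n$ is also a power of that word, and it starts with $V_n$ because $s_n\ge h_n$.
This is impossible, since $R_n$ starts with $V_m0$ whereas $V_n$ starts with $V_m1$.

By the Borel--Cantelli lemma, almost every $y$ satisfies $y\in\Tcal_n$ and $i_n(y)<k_n-1$ for all large $n$.
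The letters of its name at the positions $0,\dots,h_n-1$ then form the cyclic shift of $V_n$ by $t_n(y)$.
As $V_n$ is not a proper power, they determine $t_n(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
On the circle we use the Sturmian partition.
In the other cases, Proposition~\ref{prop:iso} and Lemma~\ref{lem:generating} reduce the proof to the study of the words $V_n$.

Fix $r\ge a_1$, and choose $r'\ge r$ such that $m(n)\ge r$ for all $n\ge r'$.
By induction, every $V_n$ with $n\ge r$ is a concatenation of words $V_q$ with $r\le q\le r'$, two successive ones being separated by at most one letter $0$.
Each of these words starts with $V_r$, so $V_r$ occurs with bounded gaps.
The subshift is minimal.

For a given word $u$, the frequency of $u$ in $V_q$ changes by $O(|u|/h_q+h_q/h_{q+1})$ from $q$ to $q+1$, so it converges.
The previous decomposition, with $r$ large, shows that the frequency of $u$ in long factors converges uniformly to the same limit.
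The subshift is uniquely ergodic.

Now let $\ell$ be large, and let $r$ be the least index with $h_r\ge4\ell$.
Among the values $m(n)$ with $n\ge r$, at most two are less than $r$.
By induction, every $V_n$ with $n\ge r$ is a concatenation of \emph{pieces} of length at least $\ell$, separated by at most one letter $0$.
The pieces are of at most five kinds: the word $V_r$, and the powers of $V_m$ or of $V_m0$ for these two values of $m$.
We count the factors of length $\ell$.
\begin{itemize}
\item The powers of $V_m$ or of $V_m0$ contain at most $h_m+1\le4\ell$ factors for each kind, hence at most $16\ell$ in total.
\item The word $V_r=V_{r-1}^{k_{r-1}}R_{r-1}$ contains at most $h_{r-1}+s_{r-1}\le12\ell$ factors.
\item Any other factor overlaps a junction between two pieces.
The prefix and the suffix of length $\ell$ of a piece depend only on its kind.
There are $25$ pairs of kinds, with or without a letter $0$ between them, which gives at most $50\ell$ factors.
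\end{itemize}
Altogether, $p(\ell)\le78\ell$.
\end{proof}

\end{document}
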